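\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}      % explicit substitution
\newcommand{\ms}[2]{\{#1{\leftarrow}#2\}}    % meta-level substitution
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\pl}[1]{\langle #1\rangle}       % plugging
\newcommand{\rb}[1]{\llbracket #1\rrbracket} % read-back
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\too}{\to_{\mathsf{o}}}
\newcommand{\tox}{\to_{\mathsf{x}}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\norm}{\mathsf{norm}}
\newcommand{\save}{\mathsf{save}}
\newcommand{\code}{\mathit{code}}
\newcommand{\memo}{\mathit{memo}}

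\begin{document}

\title{Strong Call-by-Value is Reasonable,\\ by Counting Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting $\beta$-steps is a sound way of measuring time only if they can be simulated with polynomial overhead, and below abstractions this calls for careful sharing. In 2021 Accattoli, Condoluci, and Sacerdoti Coen proved that the external strategy for strong call-by-value can be implemented in time linear both in the number of $\beta$-steps and in the size of the initial term, and on some terms in time logarithmic in the number of $\beta$-steps. Their proof is long.

This paper gives a short and self-contained proof. The machine is a memoizing recursive evaluator, adapted from one by Biernacka, Charatonik, and Drab. Its correctness takes two inductions on calls, and its time bound comes from the fact that no node of code is evaluated twice. It computes the exact normal form, so that no structural equivalence is needed.
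\end{abstract}

\section{Introduction}

A time cost model is \emph{reasonable} when it is polynomially related to the time of Turing machines \cite{SvEB}. For the $\lambda$-calculus one would like to count $\beta$-steps. The obstacle is that $n$ steps can build a term of size exponential in $n$, so that an implementation has to keep its terms in shared form, the output included.

\paragraph*{Strong Evaluation}
The problem is hardest for \emph{strong} evaluation, which goes below abstractions. Accattoli and Dal Lago solved it for call-by-name \cite{ADL}. Accattoli, Condoluci, and Sacerdoti Coen solved it for call-by-value \cite{ACS}, more precisely for the \emph{external strategy} of the value substitution calculus (VSC) \cite{AP}. Their machine, the SCAM, has bilinear overhead. It is also \emph{implosive}: it evaluates the body of a shared value once, however many copies of the value the calculus has to evaluate.

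\paragraph*{The Price of Implosion}
The SCAM evaluates a shared value in place, so that one transition acts on all its copies at once. The correctness proof therefore uses contexts with many holes, and shows that all the holes are in external position. This takes five invariants of machine states, on top of a compilation phase and of a structural equivalence on terms.

\subsection{Contributions of the Paper}

We prove the main theorem of \cite{ACS} with a different machine, the \emph{memoizing strong machine} (MSM).
\begin{itemize}
\item \emph{Implementation}: the MSM is a relaxed implementation of the external strategy, with equality where \cite{ACS} has structural equivalence (Theorem~\ref{th:impl}).
\item \emph{Complexity}: every execution $\rho$ on a term $t$, complete or not, takes time $O((1+|\rho|_\beta)\,|t|)$ on a random access machine, or RAM (Theorem~\ref{th:bilinear}). Hence strong call-by-value is reasonable (Corollary~\ref{cor:reasonable}).
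\item \emph{Implosion}: on the family of terms of \cite{ACS}, the running time is logarithmic in the number of steps of the strategy (Proposition~\ref{prop:implosion}).
\end{itemize}
The required properties of the calculus are all proved here. The only imported result is an encoding of Turing machines, used for the converse simulation in Corollary~\ref{cor:reasonable}. No claim is made about the SCAM itself, or about space.

\subsection{Why the Proof is Short}

\paragraph*{One Hole}
The MSM never alters a shared value. It normalizes the value when it first finds it in the result, and records the outcome for the later occurrences. What is recorded is an evaluation of the value alone, which can be replayed at any external position. The proof thus deals with one occurrence at a time. Values that the calculus erases are never found, so there is no need to detect garbage.

\paragraph*{No Equivalence}
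The MSM leaves explicit substitutions exactly where the calculus puts them. The price is a few list concatenations per $\beta$-step.

\paragraph*{No Potential}
Code comes from the initial term and from one copy per $\beta$-transition. Each of its nodes is evaluated at most once, and this pays for all the other work.

\paragraph*{One Notion for the Strategy}
External steps have a simple recursive description (Lemma~\ref{l:shape}). It gives both the diamond property and the correctness of the strong phase.

\subsection{Related Work}

\paragraph*{About Memoization}
The closest work is that of Biernacka, Charatonik, and Drab \cite{BCD}. Caching the normal forms of values in a recursive normalizer is their idea, and so is a substitution that does not enter shared values. They treat a different strategy, which may erase stuck arguments: it normalizes $(\lambda x.I)(y(\lambda z.\Omega))$, on which the external strategy diverges, as Accattoli, Guerrieri, and Leberle observed \cite{AGL}. Their analysis goes through shape invariants of stacks and a potential function. Their later machine for strong call-by-need \cite{RKNL} is analyzed with a ghost machine and a potential, and has quasi-bilinear overhead on a RAM. What is added here is the adaptation to the VSC and the direct arguments outlined above.

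\paragraph*{About Abstract Machines}
Iterating open evaluation below abstractions goes back to Gr\'egoire and Leroy \cite{GL}. Copying code with fresh names, and bounding the copies by the initial term, are standard \cite{AB}. As in the SCAM, we have separate $\beta$-transitions for values and for inert arguments, and we enter an abstraction without renaming its variable.

\paragraph*{About the Diamond}
The diamond property of the open VSC is due to Accattoli and Paolini \cite{AP}, and that of the external strategy to \cite{ACS}. Its use for comparing the lengths of evaluations is classical, see for instance \cite{DLM}.

\paragraph*{Proofs}
All proofs are in the Appendix.

\section{The Value Substitution Calculus}
\label{s:vsc}

The VSC extends $\lambda$-terms with \emph{explicit substitutions} (ES) $t\es{x}{u}$, which bind $x$ in $t$. Terms are taken up to $\alpha$-equivalence, and $t\ms{x}{u}$ is capture-avoiding substitution. Plugging in a context may capture variables.
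\[
\begin{array}{r@{\quad}r@{\;}c@{\;}l}
\textsc{Terms} & t,u &::=& x \mid \lambda x.t \mid tu \mid t\es{x}{u}\\
\textsc{Values} & v,w &::=& \lambda x.t\\
\textsc{Lists} & L &::=& \hole \mid L\es{x}{t}\\
\textsc{Open ctxs} & O &::=& \hole \mid Ot \mid tO \mid O\es{x}{t} \mid t\es{x}{O}
\end{array}
\]
There are two root rules, multiplicative and exponential:
\[
\begin{array}{rcl}
L\pl{\lambda x.t}\,u &\mapsto_\mm& L\pl{t\es{x}{u}}\\
u\es{x}{L\pl{v}} &\mapsto_\ee& L\pl{u\ms{x}{v}}
\end{array}
\]
As usual, $L$ must not capture free variables of $u$. An \emph{open step}, written $\too$, is a root step inside an open context. Its \emph{kind} is $\mm$ or $\ee$, according to the rule.

A relation whose steps have kinds is \emph{diamond} if the following holds. Given a step of kind $a$ from $t$ to $t_1$ and a step of kind $b$ from $t$ to $t_2$, either $(a,t_1)=(b,t_2)$, or some term is reached both from $t_1$ by a step of kind $b$ and from $t_2$ by a step of kind $a$.

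\begin{lemma}[Open diamond]
\label{l:open-diamond}
The relation $\too$ is diamond.
\end{lemma}

\section{The External Strategy}
\label{s:external}

Rigid terms $r$, external contexts $E$, and rigid contexts $R$ are those of \cite{ACS}:
\[
\begin{array}{r@{\;}c@{\;}l}
r &::=& x \mid rt \mid r\es{x}{r'}\\
E &::=& \hole \mid \lambda x.E \mid t\es{x}{R} \mid E\es{x}{r} \mid R\\
R &::=& rE \mid Rt \mid R\es{x}{r} \mid r\es{x}{R}
\end{array}
\]
An \emph{external step} is $E\pl{t}\tox E\pl{u}$ with $t\too u$, and it has the kind of this open step. An \emph{evaluation} $d$ is a sequence of external steps, and $|d|_\mm$ is the number of its $\mm$-steps, which play the role of $\beta$-steps. A term is \emph{normal} if it has no external step.

After the next lemma, the grammars of $E$ and $R$ are not used again. Call a term \emph{stable} if it has one of the forms
\[
\lambda x.t \qquad\quad r\,t \qquad\quad t\es{x}{r},
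\]
and call its immediate subterms its \emph{components}.

\begin{lemma}[Shape of external steps]
\label{l:shape}\hfill
\begin{enumerate}
\item \emph{Stable terms}: the external steps of a stable term are exactly the external steps of its components, performed in place, with the same kinds.
\item \emph{Other terms}: the external steps of any other term are exactly its open steps.
\item \emph{Preservation}: external steps preserve rigidity, and therefore stability.
\end{enumerate}
\end{lemma}

Thus the components of a stable term can be evaluated independently, and the term is normal as soon as they are.

\begin{proposition}[Properties of $\tox$]
\label{prop:descent}\hfill
\begin{enumerate}
\item \emph{Diamond}: the relation $\tox$ is diamond.
\item \emph{Random descent}: let $d:t\tox^* u$ with $u$ normal. Every finite evaluation of $t$ extends to one that ends in $u$ and has as many steps of each kind as $d$.
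\end{enumerate}
\end{proposition}

\section{Relaxed Implementations}
\label{s:relaxed}

A \emph{machine} is a deterministic transition system $\leadsto$ in which some transitions are marked as $\beta$-transitions. It has an initial state $t^\circ$ for each $\lambda$-term $t$ (that is, each term without ES), and a \emph{read-back} $\rb{\cdot}$ from states to terms with $\rb{t^\circ}=t$. An \emph{execution} $\rho$ is a finite sequence of transitions from an initial state. We write $|\rho|$ for its length and $|\rho|_\beta$ for its number of $\beta$-transitions. A state is \emph{final} if it has no transition.

\begin{definition}[Relaxed implementation]
\label{def:relaxed}
A machine is a relaxed implementation of $\tox$ if the following hold for every $\lambda$-term $t$.
\begin{enumerate}
\item \emph{Executions to evaluations}: for each $\rho:t^\circ\leadsto^* q$ there is $d:t\tox^*\rb{q}$ with $|\rho|_\beta\le|d|_\mm$.
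\item \emph{Normalizing evaluations to executions}: for each $d:t\tox^*u$ with $u$ normal there is $\rho:t^\circ\leadsto^*q$ with $q$ final, $\rb{q}=u$, and $|\rho|_\beta\le|d|_\mm$.
\item \emph{Diverging evaluations to executions}: if $t$ has an infinite evaluation, the machine performs infinitely many $\beta$-transitions from $t^\circ$.
\end{enumerate}
\end{definition}

In \cite{ACS} the first two points are only required up to an equivalence $\equiv$ that moves ES around. The conditions above imply theirs, since $\equiv$ is reflexive.\footnote{Avoiding $\equiv$ has a further benefit. It is stated in \cite{ACS} to be a strong bisimulation for external steps, which does not hold literally. With $I=\lambda x.x$ and $r=y(\lambda z.II)$, one has $r\,(y\es{x}{II})\equiv(r\,y)\es{x}{II}$. The first term has an external step creating an ES below $\lambda z$, the second has none, and $\equiv$ never moves an ES across an abstraction.}

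\section{Introducing the MSM}
\label{s:msm}

\paragraph*{Closures}
Values are shared through \emph{closures} $c$, which are addresses in a store. A closure has an immutable field $\code(c)$, holding an abstraction, and a field $\memo(c)$, initially empty. The machine handles two sorts of data, neither of which is taken up to $\alpha$-equivalence.
\[
\begin{array}{r@{\quad}r@{\;}c@{\;}l}
\textsc{Codes} & s &::=& x \mid c \mid \lambda x.s \mid s\,s'\\
\textsc{Fireballs} & f,g &::=& i \mid c \mid f\es{x}{i}\\
\textsc{Inert fireballs} & i &::=& x \mid i\,f \mid i\es{x}{i'}
\end{array}
\]
A fireball is either inert or of the form $L\pl{c}$, where $L$ is a list of ES with inert contents.

In a code, closures are constants: renaming and substitution do not enter them. A \emph{fresh copy} of a code is obtained by renaming its bound variables to distinct variables not yet used in the execution.

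\paragraph*{States}
An \emph{expression} is built from variables and closures by abstraction, application, ES, and the four \emph{operators} $\eval(\cdot)$, $\app(\cdot,\cdot)$, $\norm(\cdot)$, and $\save_c(\cdot)$. A state is an expression together with a store. The initial state $t^\circ$ is $\norm(\eval(t))$ with the empty store.

A \emph{call} is an operator whose arguments contain no operator. A transition rewrites the leftmost call according to Fig.~\ref{fig:msm}. The $\beta$-transitions are $\beta_i$ and $\beta_v$. At most one rule applies to a call, so the machine is deterministic once a supply of fresh names is fixed.

\begin{figure*}[t]
\[
\begin{array}{l@{\qquad}rcl@{\qquad}l}
\text{atom} & \eval(s) &\leadsto& s & s \text{ is a variable or a closure}\\
\text{abs} & \eval(\lambda x.s) &\leadsto& c & c \text{ is new, with } \code(c):=\lambda x.s\\
\text{app} & \eval(s\,s') &\leadsto& \app(\eval(s),\eval(s'))\\
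\text{inert} & \app(i,g) &\leadsto& i\,g\\
\beta_i & \app(L\pl{c},i) &\leadsto& L\pl{\eval(s)\es{x}{i}} & \lambda x.s \text{ is a fresh copy of } \code(c)\\
\beta_v & \app(L\pl{c},L'\pl{c'}) &\leadsto& L\pl{L'\pl{\eval(s\ms{x}{c'})}} & \lambda x.s \text{ is a fresh copy of } \code(c)\\[3pt]
\hline\\[-8pt]
\text{var} & \norm(x) &\leadsto& x\\
\text{split}_1 & \norm(i\,g) &\leadsto& \norm(i)\,\norm(g)\\
\text{split}_2 & \norm(f\es{x}{i}) &\leadsto& \norm(f)\es{x}{\norm(i)}\\
\text{enter} & \norm(c) &\leadsto& \save_c(\lambda x.\norm(\eval(s))) & \memo(c) \text{ is empty and } \code(c)=\lambda x.s\\
\text{reuse} & \norm(c) &\leadsto& \memo(c) & \memo(c) \text{ is not empty}\\
\text{save} & \save_c(u) &\leadsto& u & \memo(c):=u
\end{array}
\]
\caption{The MSM. The first six rules form the open phase, and the last six the strong phase.}
\label{fig:msm}
\end{figure*}

In other words, Fig.~\ref{fig:msm} is a first-order recursive program, executed from left to right. The function $\eval$ computes a fireball. The function $\norm$ traverses a fireball and replaces each closure by its normal form, which is computed on first demand.

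\paragraph*{Runs}
Suppose that the leftmost call of a reachable state lies in a subexpression $K$. The machine then works inside $K$ for as long as an operator remains there. If $K$ has become $X$ at some point of this process, we say that $K$ \emph{runs to} $X$. If moreover $X$ contains no operator, then $K$ \emph{returns} $X$.

\paragraph*{Read-Back}
To read back an expression, erase $\eval$, $\norm$, and $\save_c$, turn each $\app(X,Y)$ into the application $XY$, and replace each closure $c$ by $\rb{c}:=\rb{\code(c)}$. The replacement is textual, without renaming. It is well defined because the code of a closure contains only older closures. Note that $\rb{c}$ does not depend on memos, and so never changes. A state reads back as its expression does.

\begin{lemma}[Copying]
\label{l:copy}
Let $\lambda x.s$ be the fresh copy of $\code(c)$ made by a $\beta$-transition, and let $c'$ be a closure existing at that time. Then $\rb{c}=\lambda x.\rb{s}$ and $\rb{s\ms{x}{c'}}=\rb{s}\ms{x}{\rb{c'}}$.
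\end{lemma}

\section{The Strong Implementation Theorem}
\label{s:impl}

Each phase has one lemma, which covers unfinished runs as well as finished ones. The open phase follows the calculus step by step.

\begin{lemma}[Open runs]
\label{l:open}
Suppose that $\eval(s)$ runs to $X$ with $k$ $\beta$-transitions.
\begin{enumerate}
\item \emph{Projection}: $\rb{s}\too^*\rb{X}$ with exactly $k$ $\mm$-steps.
\item \emph{Outcome}: either the run can continue, or $X$ is a fireball whose ES bind only variables created during the run.
\end{enumerate}
\end{lemma}

For the strong phase, call a store \emph{sound} if every non-empty $\memo(c)$ is a normal term, without closures or operators, such that $\rb{c}\tox^*\memo(c)$.

\begin{lemma}[Strong runs]
\label{l:strong}
Let $K$ be $\norm(f)$ or $\norm(\eval(s))$. Suppose that, from a sound store, $K$ runs to $X$ with $k$ $\beta$-transitions.
\begin{enumerate}
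\item \emph{Projection}: $\rb{K}\tox^*\rb{X}$ with at least $k$ $\mm$-steps.
\item \emph{Outcome}: either the run can continue, or $X$ is a normal term, without closures or operators.
\item \emph{Store}: the store is still sound.
\end{enumerate}
\end{lemma}

The inequality in the first point comes from reuse, where the calculus repeats an evaluation that the machine skips. The theorem follows from this lemma, random descent, and the bound on the length of executions in the next section, whose proof does not use the theorem.

\begin{theorem}[MSM implementation]
\label{th:impl}
The MSM is a relaxed implementation of the external strategy.
\end{theorem}

\section{Complexity Analysis of the MSM}
\label{s:complexity}

The size $|s|$ of a code is its number of nodes, a closure counting as one leaf. For an execution $\rho$ from $t^\circ$, let
\[
W(\rho) := |t| + \text{total size of the fresh copies made by } \rho .
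\]
Every code is a subterm of $t$, up to renaming variables and replacing some of them by closures. Indeed, the rules only take subterms of codes, copy them, and substitute closures for variables. So each copy has size at most $|t|$, and
\begin{equation}
\label{eq:size}
W(\rho)\le(1+|\rho|_\beta)\,|t|.
\end{equation}

\paragraph*{Number of Transitions}
The memo prevents a closure from being entered again once its normalization is over. One also has to exclude that it is entered again earlier.

\begin{lemma}[Single entry]
\label{l:entry}
No execution applies enter twice to the same closure.
\end{lemma}

It follows that no node of code is evaluated twice, and then the transitions can simply be counted.

\begin{lemma}[Length of executions]
\label{l:length}
Every execution $\rho$ satisfies $|\rho|\le 6W(\rho)+1$.
\end{lemma}

\paragraph*{Cost of Single Steps}
As in \cite{ACS}, the input is a syntax tree in which the occurrences of a variable point to a common record, and pointer operations have unit cost. A fresh copy then takes time linear in its size, and the rest of any transition takes constant time.

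\begin{theorem}[The MSM is bilinear]
\label{th:bilinear}
Every execution $\rho$ from $t^\circ$ can be carried out on a RAM in time $O(W(\rho))$, hence in time $O((1+|\rho|_\beta)\,|t|)$. If $\rho$ ends in a final state, the output is a directed acyclic graph (DAG) that unfolds to the normal form of $t$.
\end{theorem}

\begin{corollary}[Reasonable cost models]
\label{cor:reasonable}
The number $|d|_\mm$ of multiplicative steps of a normalizing external evaluation, and the number $|\rho|_\beta$ of $\beta$-transitions of a complete execution, are both reasonable time cost models.
\end{corollary}

\section{Implosiveness at Work}
\label{s:implosion}

Let $\pi:=\lambda x.\lambda y.yxx$ and $v_0:=\lambda z.z$. For $n\ge1$, let $t_n:=\pi\,v_{n-1}$ and $v_n:=\lambda z.t_n$. The terms $t_n$ are the implosive family of \cite{ACS}. Each level duplicates a value that still contains all the lower levels.

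\begin{proposition}[Implosive family]
\label{prop:implosion}\hfill
\begin{enumerate}
\item \emph{Strategy}: $t_n$ reaches its normal form with $2^n-1$ multiplicative steps.
\item \emph{Machine}: the MSM computes this normal form with $n$ $\beta$-transitions, in time $O(n)$.
\end{enumerate}
\end{proposition}

\clearpage
\onecolumn
\appendices
\section*{\Large Technical Appendix}

\section{Proofs of Section~\ref{s:vsc} (VSC)}

\begin{proof}[Proof of Lemma~\ref{l:open-diamond} (Open diamond)]
By induction on the term, whose bound variables we take distinct from each other and from the free ones. Two root steps coincide. Two steps in different immediate subterms commute, and for two steps in the same immediate subterm we use the induction hypothesis.

There remains a root step against an inner step. The term is $L\pl{v}\,u$ with $v=\lambda x.t$, or it is $u\es{x}{L\pl{v}}$. Its root reduct is $L\pl{u\star v}$, where $u\star v$ stands for $t\es{x}{u}$ in the first case and for $u\ms{x}{v}$ in the second. The inner step has one of three forms.
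\begin{itemize}
\item \emph{It is $u\too u'$.} Then $u\star v\too u'\star v$ with the same kind, because $t\es{x}{\hole}$ is an open context and substituting a value preserves open steps. Both reducts step to $L\pl{u'\star v}$.
\item \emph{It is inside the content of an ES of $L$}, and turns $L$ into $L'$. Both reducts step to $L'\pl{u\star v}$.
\item \emph{It fires an ES of $L$.} Write $L=L_1\pl{L_2\es{y}{L_3\pl{w}}}$ and $L'=L_1\pl{L_3\pl{L_2\ms{y}{w}}}$. The step turns $L\pl{v}$ into $L'\pl{v'}$, where $v'=v\ms{y}{w}$. Since $y$ is not free in $u$, we have $(u\star v)\ms{y}{w}=u\star v'$. So both reducts step to $L'\pl{u\star v'}$.
\end{itemize}
In each case the closing steps have the required kinds.
\end{proof}

\section{Proofs of Section~\ref{s:external} (External Strategy)}

\begin{proof}[Proof of Lemma~\ref{l:shape} (Shape of external steps)]
By induction on $R$, every term $R\pl{u}$ is rigid. Inspecting the grammars, it follows that for $E\neq\hole$ the term $E\pl{u}$ is stable, and the hole is in external position within one of its components. So a step that uses $E\neq\hole$ is an external step of a component of a stable term. This proves point~2.

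A stable term is not a root redex, because no rigid term has the form $L\pl{v}$. Its open steps are therefore open steps of its components. This completes one inclusion of point~1.

Conversely, the contexts $\lambda x.E$, $rE$, and $E\es{x}{r}$ lift all steps of components, except those of $r$ in $rt$ and in $t\es{x}{r}$. Let such a step be $r=E\pl{u}\tox E\pl{u'}$ with $u\too u'$. We claim that it is an open step or that $E$ is a rigid context. In the first case it lifts to an open step, and in the second it lifts through $Rt$ or $t\es{x}{R}$. The claim is proved by induction on $E$.
\begin{itemize}
\item The cases $\hole$ and $R$ are immediate, and $\lambda x.E'$ is impossible because $r$ is rigid.
\item If $E=t'\es{y}{R}$, then $t'$ is rigid because $r$ is, so $E$ is a rigid context.
\item If $E=E'\es{y}{r'}$, then $E'\pl{u}$ is rigid. By induction its step is open or $E'$ is a rigid context, and either property passes to $E$.
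\end{itemize}
Point~3 follows from point~1 by induction on the rigid term: a variable has no step, while $rt$ and $r\es{x}{r'}$ are stable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent} (Properties of $\tox$)]
\emph{Diamond.} By induction on the term. If it is not stable, both steps are open and Lemma~\ref{l:open-diamond} applies. If it is stable, then by Lemma~\ref{l:shape} both steps are steps of components, and both reducts are stable. Steps of different components then commute, and for steps of the same component we use the induction hypothesis.

\emph{Random descent.} By iteration, it suffices to extend a single step $t\tox t_1$, say of kind $a$. We use induction on the length of $d$. As $t$ is not normal, $d$ consists of a step $t\tox t_2$ of some kind $b$, followed by an evaluation $d'$. If $(a,t_1)=(b,t_2)$, then $d$ is the required extension. Otherwise there are steps $t_1\tox t_3$ of kind $b$ and $t_2\tox t_3$ of kind $a$. By induction, the latter extends to an evaluation $t_2\tox t_3\tox^*u$ with the same counts as $d'$. Then $t\tox t_1\tox t_3\tox^*u$ has the same counts as $d$.
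\end{proof}

\section{Proofs of Section~\ref{s:msm} (Read-Back)}

\begin{proof}[Proof of Lemma~\ref{l:copy} (Copying)]
Call a code \emph{capture-free} if, for each closure $c''$ occurring in it, none of its bound variables is free in $\rb{c''}$. On such a code, read-back is the capture-avoiding substitution of the terms $\rb{c''}$ for the constants $c''$, and so it respects $\alpha$-equivalence.

Every code in an execution is capture-free. Indeed, the initial code has no closures, the codes $\lambda x.s$ and $s\ms{x}{c'}$ built by $\beta$-transitions bind only new variables, and all other codes are subterms of these. This gives the first equation. For the second, $x$ is new and so is not free in any $\rb{c''}$. Substituting for $x$ therefore commutes with substituting for the closures.
\end{proof}

\section{Proofs of Section~\ref{s:impl} (Strong Implementation Theorem)}

\begin{proof}[Proof of Lemma~\ref{l:open} (Open runs)]
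By induction on the length of the run. The empty run is trivial, since some rule applies to every $\eval(s)$. The rules atom and abs preserve the read-back and return a fireball without ES.

Let $s=s_1s_2$. The machine moves to $\app(\eval(s_1),\eval(s_2))$, which has the same read-back, and runs the two calls in turn. Both sides of an application are open positions. So the induction hypothesis gives the statement up to the moment when the calls have returned fireballs $f$ and $g$. At that moment $\rb{s}\too^*\rb{f}\,\rb{g}$, and one of inert, $\beta_i$, $\beta_v$ applies.

If $f$ is inert, the machine returns the fireball $f\,g$ and we are done. Otherwise $f=L\pl{c}$. Let $\lambda x.s_0$ be the fresh copy of $\code(c)$. The variables bound by $L$ were created during the run of $\eval(s_1)$. The free variables of $\rb{g}$ are free in $\rb{s_2}$, so they were in use before that run, and $L$ does not capture them. By Lemma~\ref{l:copy},
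\[
\rb{f}\,\rb{g}\;=\;\rb{L}\pl{\lambda x.\rb{s_0}}\,\rb{g}\;\mapsto_\mm\;\rb{L}\pl{\rb{s_0}\es{x}{\rb{g}}}.
\]
If $g$ is inert, this is the read-back of the right-hand side of $\beta_i$.

Otherwise $g=L'\pl{c'}$. The variables bound by $L'$ were created during the run of $\eval(s_2)$, when $c$ already existed, so they are not free in $\rb{c}=\lambda x.\rb{s_0}$. Hence an open $\ee$-step leads on to
\[
\rb{L}\pl{\rb{L'}\pl{\rb{s_0}\ms{x}{\rb{c'}}}},
\]
which by Lemma~\ref{l:copy} is the read-back of the right-hand side of $\beta_v$.

In both cases one $\beta$-transition is matched by one $\mm$-step. What is left is a single call to $\eval$, inside a list of ES with inert contents. This list is an open context, and its ES bind variables created during the run. The induction hypothesis for that call concludes, because plugging a fireball in such a list gives a fireball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:strong} (Strong runs)]
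By induction on the length of the run. The empty run is trivial, since some rule applies to every $\eval(s)$ and to every $\norm(f)$.

If $K=\norm(\eval(s))$, apply Lemma~\ref{l:open} to the run of $\eval(s)$, which writes no memo. If this run returns, it returns a fireball $f$, and we apply the induction hypothesis to $\norm(f)$. If $K=\norm(f)$, consider the first rule.
\begin{itemize}
\item \emph{var}: a variable is normal.
\item \emph{reuse}: here $k=0$, and the statement is the soundness of the store.
\item \emph{split}$_1$, \emph{split}$_2$: the read-back of an inert fireball is rigid, by comparison of the two grammars. So $\rb{f}$ is stable, and the two new calls read back to its components. Apply the induction hypothesis to them in turn. By Lemma~\ref{l:shape}, the resulting evaluations lift to $\rb{f}$, and the term is normal once both calls have returned.
\item \emph{enter}: here $f=c$ and $\rb{c}=\lambda x.\rb{s}$, which is stable. Apply the induction hypothesis to $\norm(\eval(s))$, and lift the evaluation below $\lambda x$ by Lemma~\ref{l:shape}. If this run returns $u$, then $\lambda x.u$ is a normal term and $\rb{c}\tox^*\lambda x.u$. The next transition is save, which returns $\lambda x.u$ and keeps the store sound.\qedhere
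\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:impl} (MSM implementation)]
The empty store is sound, so Lemma~\ref{l:strong} applies to $t^\circ$. It gives point~1 of Definition~\ref{def:relaxed}, and shows that a reachable final state reads back to a normal term. Moreover, by \eqref{eq:size} and Lemma~\ref{l:length}, the machine stops on $t^\circ$ unless it performs infinitely many $\beta$-transitions.

For point~2, let $d:t\tox^*u$ with $u$ normal. By point~1 and random descent, every execution $\rho$ from $t^\circ$ has $|\rho|_\beta\le|d|_\mm$. So the machine stops, in some state $q$. The term $\rb{q}$ is a normal reduct of $t$, so it equals $u$, again by random descent.

For point~3, suppose that the machine performs finitely many $\beta$-transitions. Then it stops, so $t$ has a normalizing evaluation. By random descent, no evaluation of $t$ is longer than this one.
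\end{proof}

\section{Proofs of Section~\ref{s:complexity} (Complexity)}

\begin{proof}[Proof of Lemma~\ref{l:entry} (Single entry)]
Entering $c$, with $\code(c)=\lambda x.s$, starts a run of $\norm(\eval(s))$. If this run returns, $\memo(c)$ is filled at once and is never emptied. So it suffices to show that $c$ does not appear during the run.

Say that a closure \emph{reaches} $c$ if it is $c$, or if its code contains a closure that reaches $c$. Codes contain only older closures, so no closure in $s$ reaches $c$. The absence of closures reaching $c$ is preserved by every rule. Indeed, each closure on the right-hand side of a rule occurs on the left-hand side, or occurs in the code of a closure on the left-hand side, or is new and has its code taken from the left-hand side. The rule reuse introduces no closure, by Lemma~\ref{l:strong}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:length} (Length of executions)]
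Let $W=W(\rho)$. Consider the syntax trees of $t$ and of the codes $s$ or $s\ms{x}{c'}$ built by the $\beta$-transitions of $\rho$. Together they have at most $W$ nodes. The other rules only pass subtrees along, so the argument of every $\eval$ is a node of one of these trees.

\emph{Each node is evaluated at most once.} We use induction on its depth. A root is passed to $\eval$ only when its tree is created. A child of an application is passed to $\eval$ only when its parent is evaluated. The body of an abstraction is passed to $\eval$ only on entering a closure allocated by evaluating that abstraction. By induction there is at most one such closure, and by Lemma~\ref{l:entry} it is entered at most once.

So there are at most $W$ transitions on $\eval$. They create at most $W$ operators $\app$ and at most $W$ closures. Hence there are at most $W$ transitions on $\app$, at most $W$ enter transitions, and at most $W$ save transitions.

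It remains to count the transitions on $\norm$. The fireball in a call to $\norm$ is part of a fireball returned by $\eval$. The application and ES nodes of such fireballs are created one at a time, by inert and $\beta_i$, and no rule duplicates them. Each split consumes one of these nodes, so there are at most $W$ splits. There is one operator $\norm$ initially, each enter creates one, and each split creates two. This gives at most $3W+1$ transitions on $\norm$.

Adding the transitions on $\eval$, $\app$, $\save$, and $\norm$ gives $6W+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bilinear} (The MSM is bilinear)]
Run Fig.~\ref{fig:msm} as a recursive program with a call stack, passing all arguments by pointer. The constructors on the right-hand side of a rule are assembled when its calls have returned, and this work is charged to the rule. The data are represented as follows.
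\begin{itemize}
\item \emph{Codes} are trees whose leaves point to variable records or to closures. A fresh copy takes one traversal, which does not enter closures. On passing a binder, allocate a new record and write it in a scratch field of the old one, restoring the field on the way back. An occurrence is copied as the content of its scratch field if there is one, and is left unchanged otherwise. For $\beta_v$, write $c'$ in the field of the outermost binder. The cost is linear in the size of the copy.
\item \emph{A fireball} consists of a core, which is a variable, a closure, or an application of two fireballs, together with the linked list of the ES around the core. The list is ordered outermost first and has pointers to both ends. The fireball is inert exactly when its core is not a closure. Selecting a rule, decomposing $L\pl{c}$, and removing the outermost ES thus take constant time. So does plugging a returned fireball in $L$, $L'$, or $\hole\es{x}{i}$, which is a concatenation. Lists may be updated in place, since no rule duplicates them.
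\item \emph{The terms returned by $\norm$} are never inspected or modified. So save and reuse only move a pointer, and the output is a DAG that unfolds to the final expression.
\end{itemize}
Apart from copying, every transition takes constant time. The total is $O(|\rho|+W(\rho))$, and we conclude by Lemma~\ref{l:length} and \eqref{eq:size}. The final expression is the normal form of $t$ by Lemma~\ref{l:strong}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reasonable} (Reasonable cost models)]
Let $d$ normalize the $\lambda$-term $t$, and let $\rho$ be the complete execution from $t^\circ$. By Theorem~\ref{th:impl}, $|\rho|_\beta\le|d|_\mm$. The RAM program above uses $O(W(\rho))$ cells, each holding a tag or an address. A Turing machine simulates it with polynomial overhead by keeping a table of these cells. It thus computes a shared representation of the normal form in time polynomial in $|t|$ and $|\rho|_\beta$, hence also in $|t|$ and $|d|_\mm$.

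For the converse we use the following result of Dal Lago and Accattoli \cite{DLA}. Let a Turing machine compute a function $h$ on strings in time $T$. Then there is a closed $\lambda$-term $M$ such that, for every string $\sigma$, the term $M\,\overline{\sigma}$ reduces to $\overline{h(\sigma)}$ in $O(T(|\sigma|)+|\sigma|)$ steps of the form
\[
(\lambda x.u)\,v\,v_1\cdots v_j\;\to\;u\ms{x}{v}\,v_1\cdots v_j,
\]
where $v$ is an abstraction. Here $\overline{\sigma}$ is the Scott encoding of $\sigma$, a closed $\beta$-normal $\lambda$-term of size $O(|\sigma|)$. Each of these steps is an open $\mm$-step followed by an open $\ee$-step. So $M\,\overline{\sigma}$ normalizes with $|\rho|_\beta\le|d|_\mm=O(T(|\sigma|)+|\sigma|)$.
\end{proof}

\section{Proofs of Section~\ref{s:implosion} (Implosiveness at Work)}

\begin{proof}[Proof of Proposition~\ref{prop:implosion} (Implosive family)]
\emph{Strategy.} One $\mm$-step and one $\ee$-step take $t_n$ to $\lambda y.y\,v_{n-1}v_{n-1}$. By Lemma~\ref{l:shape}, the two copies of $v_{n-1}$ are then normalized independently. So the number $m_n$ of $\mm$-steps needed for $t_n$, and equally for $v_n$, satisfies $m_n=1+2m_{n-1}$ with $m_0=0$. Hence $m_n=2^n-1$.

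\emph{Machine.} We show by induction on $n$ that $\norm(\eval(t_n))$ returns after $n$ $\beta$-transitions, each of which copies $\pi$. The call $\eval(t_n)$ allocates a closure for $\pi$ and a closure $c$ for $v_{n-1}$. It performs one $\beta_v$-transition and returns a closure with code $\lambda y.y\,c\,c$. Entering this closure yields the fireball $y\,c\,c$ without any $\beta$-transition, and then $\norm(c)$ is called twice. The first call enters $c$. It performs no $\beta$-transition if $n=1$, and it runs $\norm(\eval(t_{n-1}))$ otherwise. The second call is a reuse.

Therefore $W(\rho)=|t_n|+n|\pi|=O(n)$, and Theorem~\ref{th:bilinear} concludes.
\end{proof}

\end{document}
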